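\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Id}{\mathtt{Id}}
\newcommand{\unit}{\mathrm{unit}}
\newcommand{\bind}{\mathrm{bind}}

\title[No minimal Lawvere-Tierney topology]{Turing oracles and the non-existence of a minimal Lawvere-Tierney topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of Kihara's theorem that no Lawvere-Tierney topology on the effective topos is minimal among those strictly above the identity.
If $j>\Id$, then the meet of $j$ with the topology of a sufficiently generic Turing oracle lies strictly between $\Id$ and $j$.
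The proof consists of two unbounded searches and the Baire category theorem.
It applies directly both to topologies and to bilayer functions, and needs no structure theory for either.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

Our aim is to explain, by elementary means, why no world of non-computable mathematics lies immediately next to the computable one.
The worlds in question are the subtoposes of Hyland's effective topos \cite{Hyl}, which are described by Lawvere-Tierney topologies.
The identity topology $\Id$ gives computable mathematics, and each Turing oracle gives a topology of its own \cite{Hyl,Phoa}.
Lee and van Oosten \cite{LvO} constructed many others, and showed that among the so-called basic topologies there is a least one strictly above $\Id$.
Lee \cite[Open Problem 3.5.18]{Lee} asked whether this remains true among all topologies.

Kihara \cite[Theorem 4.10]{Kih} proved that there is not even a minimal one.
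He first identifies topologies with the degrees of {\em bilayer functions} under a reducibility defined by a three-player game.
Given a non-computable bilayer function $P$, he then distinguishes two cases.
If $P$ is already non-computable at a single public input, he applies the above theorem of Lee and van Oosten and passes to a smaller, non-basic degree.
Otherwise he replaces $P$ by an ordinary multifunction.
An analysis of plays shows that this multifunction is not reducible to the multi-valued oracle $\mathtt{Avoid}_g(n)=\N\setminus\{g(n)\}$ for generic $g$, and the required function is the meet of $P$ and $\mathtt{Avoid}_g$.

Our observation is that {\em an ordinary Turing oracle works, for every $P$ at once}.
Against such an oracle the game is just an oracle computation, and what remains is the classical cone avoidance argument, which goes back to Kleene and Post \cite{KP}.
This removes the case distinction, the theorem on basic topologies, the oracle $\mathtt{Avoid}_g$ and the analysis of its plays.
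Moreover, the topology of a Turing oracle has a one-line formula.
Hence the statement about topologies no longer depends on their description by games.
We keep from Kihara's proof the plan of avoiding a cone and then taking a meet, and also his argument that the meet is non-computable (Lemma \ref{lem:meet}).

We know of no other proof of the full theorem, but there is related later work.
Kihara and Ng \cite{KN} showed that the degrees of partial single-valued functions, which account for only some of the topologies, are dense.
They also showed that no two total functions form a minimal pair in those degrees.
Abou Samra and Madore \cite{AM} present a short proof of the latter fact and discuss meets of bilayer degrees.

Sections \ref{sec:bilayer} and \ref{sec:topology} contain the definitions and two routine observations.
In Section \ref{sec:main}, we prove both forms of Kihara's theorem.
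Section \ref{sec:games} is a supplement, not used in that proof, in which we derive his description of topologies by games directly from the definitions.

\subsection{Notations}

We fix a computable pairing function $\langle\cdot,\cdot\rangle$.
For strings, $\sigma\preceq\tau$ means that $\tau$ extends $\sigma$.
For a finite binary string $\sigma$, the set of its extensions in $2^\N$ is denoted by $[\sigma]$.
We write $\varphi_e$ for the partial function computed by program $e$, and $\varphi_e^\alpha$ for the one computed with oracle $\alpha\in 2^\N$.
For a finite binary string $\tau$, the notation $\varphi_e^\tau(n)\downarrow$ means that the computation halts and consults the oracle only below $|\tau|$.
This is a computably enumerable condition, and it implies $\varphi_e^\alpha(n)=\varphi_e^\tau(n)$ for all $\alpha\in[\tau]$.
Computable functions may be partial, and an assertion $s(n)\in p$ includes the assertion that $s(n)$ is defined.

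\section{Generalized Turing reducibility}\label{sec:bilayer}

A {\em bilayer function} \cite{Kih} is a partial function $f$ from $\N\times\Lambda$ to $\mathcal{P}(\N)$, for some set $\Lambda$.
Its arguments are written $(n\mid c)$, with $n$ the {\em public} and $c$ the {\em secret} input.
Empty values are allowed.
The bilayer function $\Id$ is given by $\Id(n\mid\ast)=\{n\}$.

\begin{definition}[{\cite[Definitions 2.9 and 2.10]{Kih}}]
In the game $\mathfrak{G}(f,g)$, Merlin opens with some $(n\mid c)\in\dom(f)$.
In each round, Arthur either stops with a number $y$ or asks a query $u\in\N$.
After a query, Nimue must choose $z$ with $(u\mid z)\in\dom(g)$, and Merlin must reply with an element of $g(u\mid z)$.
Arthur and Nimue win if Merlin is the first to break a rule, or if they keep the rules and Arthur stops with $y\in f(n\mid c)$.

Arthur's strategy has to be a computable function of $n$ and Merlin's replies.
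Nimue's strategy is an arbitrary function of the whole play so far.
We write $f\leq_{LT}g$ if the two have strategies which together win against every play of Merlin.
\end{definition}

\begin{definition}
A {\em solution} of $f$ is a partial function $s$ on $\N$ such that $s(n)\in f(n\mid c)$ for all $(n\mid c)\in\dom(f)$.
\end{definition}

\begin{obs}\label{obs:solution}
If $f\leq_{LT}g$ and $g$ has an $\alpha$-computable solution, then so does $f$.
Moreover, $\Id<_{LT}f$ if and only if $f$ has no computable solution.
\end{obs}

\begin{proof}
Let $s$ be an $\alpha$-computable solution of $g$.
On input $n$, run Arthur's winning strategy and answer each query $u$ by $s(u)$.
For any $(n\mid c)\in\dom(f)$, this simulates a play in which Merlin keeps the rules, since $s(u)\in g(u\mid z)$ whichever legal $z$ Nimue chooses.
So Arthur stops with an element of $f(n\mid c)$.

A function with a computable solution is reducible to every bilayer function, because Arthur can stop at once.
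Since $\Id$ has a computable solution, the second assertion follows from this and the first.
\end{proof}

\section{Lawvere-Tierney topology}\label{sec:topology}

\subsection{Realizability}

Let $\Omega=\mathcal{P}(\N)$.
For $p,q\in\Omega$, put
\begin{align*}
p\land q&=\{\langle x,y\rangle:x\in p,\ y\in q\},\\
p\lor q&=\{\langle 0,x\rangle:x\in p\}\cup\{\langle 1,y\rangle:y\in q\},\\
p\to q&=\{a:\varphi_a(x)\in q\text{ for all }x\in p\}.
\end{align*}
An expression in the variables $p,q$ is {\em realizable} if a single number belongs to its value for all $p,q\in\Omega$.
We use the standard description of the topologies on the effective topos; see \cite{LvO}.

\begin{definition}
A {\em (Lawvere-Tierney) topology} is a function $j\colon\Omega\to\Omega$ for which the following are realizable:
\begin{enumerate}
\item $p\to j(p)$;
\item $(p\to q)\to(j(p)\to j(q))$;
\item $j(j(p))\to j(p)$.
\end{enumerate}
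For functions $j,k\colon\Omega\to\Omega$, we write $j\leq k$ if a single computable function maps $j(p)$ into $k(p)$ for all $p$.
By (1), the identity $\Id$ is the least topology.
\end{definition}

In \cite{Kih}, preservation of $\land$ is listed in place of (2).
For morphisms $\Omega\to\Omega$ of the topos, these are two well-known equivalent axiomatizations.

In terms of programs, $j$ is a topology exactly when there are computable functions $\unit$ and $\bind$ such that, for all $p$ and $q$,
\begin{align*}
y\in p&\implies\unit(y)\in j(p),\\
x\in j(p)\text{ and }a\in(p\to j(q))&\implies\bind(x,a)\in j(q).
\end{align*}
Indeed, $\unit$ is (1), and $\bind$ is obtained from (2), with $j(q)$ for $q$, followed by (3).
Conversely, for (2) we compose the given map $p\to q$ with $\unit$ and apply $\bind$.
For (3) we apply $\bind$ with a code of the identity function.

Following \cite{LvO,Kih}, we attach to any $j\colon\Omega\to\Omega$ the bilayer function
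\[
j^\leftarrow(n\mid p)=p,\qquad\text{defined when }n\in j(p).
\]
A solution of $j^\leftarrow$ is a function which maps $j(p)$ into $p$ for all $p$.
Thus, by definition, $j\leq\Id$ if and only if $j^\leftarrow$ has a computable solution.

\subsection{Turing topologies and meets}

We need two standard constructions.
The first is the topology of computability relative to $\alpha\in 2^\N$ (see \cite{Hyl,Phoa}), and the second is the pointwise meet:
\[
j_\alpha(p)=\{e:\varphi_e^\alpha(0)\in p\},\qquad (j\land k)(p)=j(p)\land k(p).
\]

\begin{obs}\label{obs:topology}
Each $j_\alpha$ is a topology.
If $j$ and $k$ are topologies, then so is $j\land k$, and $j\land k\leq j,k$.
\end{obs}

\begin{proof}
For $j_\alpha$, let $\unit(y)$ code the program which prints $y$.
Let $\bind(e,a)$ code the oracle program which runs $e$ on $0$, obtains a result $y$, and then runs the oracle program $\varphi_a(y)$ on $0$.
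Writing down these codes does not require the oracle.

For $j\land k$, apply the functions $\unit$ and $\bind$ of $j$ and of $k$ coordinatewise, splitting a map $p\to j(q)\land k(q)$ into its two coordinates.
The projections witness $j\land k\leq j,k$.
\end{proof}

\section{Non-existence of a minimal topology}\label{sec:main}

\subsection{Two searches}

In both lemmas, $P$ is an arbitrary bilayer function with no computable solution.

\begin{lemma}\label{lem:cone}
There is a non-computable $\alpha\in 2^\N$ such that $P$ has no $\alpha$-computable solution.
\end{lemma}

\begin{proof}
We claim that each set $S_e=\{\beta\in 2^\N:\varphi_e^\beta\text{ is a solution of }P\}$ is nowhere dense.
Suppose that $S_e$ is dense in $[\sigma]$.
On input $n$, search for a finite $\tau\succeq\sigma$ with $\varphi_e^\tau(n)\downarrow$, and output this value.
If $(n\mid c)\in\dom(P)$, the search succeeds because $S_e$ meets $[\sigma]$.
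Whichever $\tau$ is found, density gives some $\beta\in S_e\cap[\tau]$, and so
\[
\varphi_e^\tau(n)=\varphi_e^\beta(n)\in P(n\mid c).
\]
This is a computable solution of $P$, a contradiction.

By the Baire category theorem, comeager many $\alpha$ lie outside every $S_e$ and outside the countable set of computable sequences.
\end{proof}

For $\alpha\in 2^\N$, define the bilayer function $P\sqcap\alpha$ by
\[
(P\sqcap\alpha)(\langle n,m\rangle\mid c)=P(n\mid c)\lor\{\alpha(m)\}
\]
for $(n\mid c)\in\dom(P)$ and $m\in\N$.
It asks us either to answer the given instance of $P$ or to name the $m$th bit of $\alpha$.
The next argument is the closing step of Kihara's proof, with $\alpha$ in place of $\mathtt{Avoid}_g$.

\begin{lemma}\label{lem:meet}
If $\alpha$ is non-computable, then $P\sqcap\alpha$ has no computable solution.
\end{lemma}

\begin{proof}
Suppose that $s$ is one.
On input $n$, search for the least $m$ such that $s(\langle n,m\rangle)$ has the form $\langle 0,y\rangle$, and output $y$.
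Let $(n\mid c)\in\dom(P)$.
The search succeeds, since otherwise $s(\langle n,m\rangle)=\langle 1,\alpha(m)\rangle$ for all $m$, and $\alpha$ would be computable.
The output lies in $P(n\mid c)$ because $s$ is a solution.
So $P$ has a computable solution, a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[{Kihara \cite[Theorem 4.10]{Kih}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] For every bilayer function $P>_{LT}\Id$, there is a bilayer function $Q$ with $\Id<_{LT}Q<_{LT}P$.
\item[(ii)] For every topology $j>\Id$, there is a topology $k$ with $\Id<k<j$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)
By Observation \ref{obs:solution}, $P$ has no computable solution.
Take $\alpha$ from Lemma \ref{lem:cone}, and put $Q=P\sqcap\alpha$.
Then $Q\leq_{LT}P$: given $(\langle n,m\rangle\mid c)$, Arthur and Nimue ask $(n\mid c)$, and on receiving $y$, Arthur stops with $\langle 0,y\rangle$.

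Now $Q$ has no computable solution by Lemma \ref{lem:meet}.
It does have the $\alpha$-computable solution $\langle n,m\rangle\mapsto\langle 1,\alpha(m)\rangle$, while $P$ has no $\alpha$-computable solution.
By Observation \ref{obs:solution}, $\Id<_{LT}Q$ and $P\not\leq_{LT}Q$.

\medskip

(ii)
Since $j\not\leq\Id$, the function $P=j^\leftarrow$ has no computable solution.
Take $\alpha$ from Lemma \ref{lem:cone}, and put $k=j\land j_\alpha$.
By Observation \ref{obs:topology}, $k$ is a topology with $\Id\leq k\leq j$.

Suppose that $j\leq k$.
Then some computable $h$ witnesses $j\leq j_\alpha$, and $n\mapsto\varphi^\alpha_{h(n)}(0)$ is an $\alpha$-computable solution of $P$.
This contradicts the choice of $\alpha$.

Suppose that a computable $r$ witnesses $k\leq\Id$.
Applying axiom (2) to a code of $y\mapsto\langle 0,y\rangle$, we get a computable $t$ which maps $j(p)$ into $j(p\lor q)$ for all $p,q$.
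Let $d(m)$ code the oracle program which reads the $m$th bit $b$ of its oracle and prints $\langle 1,b\rangle$; the function $d$ is computable.
For all $p\in\Omega$, $n\in j(p)$ and $m\in\N$, we have
\[
\langle t(n),d(m)\rangle\in k\big(p\lor\{\alpha(m)\}\big).
\]
Hence $\langle n,m\rangle\mapsto r(\langle t(n),d(m)\rangle)$ is a computable solution of $P\sqcap\alpha$.
This contradicts Lemma \ref{lem:meet}.
\end{proof}

\begin{remark}
It may happen that $P$ has no solution at all, as when $P=j^\leftarrow$ for the double negation topology or the largest topology.
No separate treatment is needed: the sets $S_e$ are then empty.
\end{remark}

\section{Games and topologies}\label{sec:games}

The proof of Theorem \ref{thm:main} is complete.
In \cite{Kih}, part (ii) is instead deduced from part (i) through the isomorphism between the two orders \cite[Corollary 3.5]{Kih}.
We add a direct proof of this isomorphism, which avoids one-query reducibility and the second-order formula for a generated topology.
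The ingredients are known.
The map $g\mapsto J_g$ below is essentially Kihara's, and the use of well-founded trees goes back to Lee and van Oosten \cite{LvO}.
For a general treatment in terms of oracle modalities, see Ahman and Bauer \cite{AB}.

For $p\in\Omega$, consider the game with oracle $g$ in which there is no opening move and Arthur has to stop with an element of $p$.
Let $J_g(p)$ be the set of codes of Arthur's strategies which win this game together with some strategy of Nimue.
Then $J_g$ is a topology.
The strategy $\unit(y)$ stops at once with $y$.
The strategy $\bind(e,a)$ follows $e$ until it would stop with some $y$, and then starts afresh with the strategy $\varphi_a(y)$.
At that moment, Nimue also switches to a matching strategy.

We say that a topology $j$ {\em solves} $f$ if there is a computable $h$ with $h(n)\in j(f(n\mid c))$ for all $(n\mid c)\in\dom(f)$.
A strategy of Arthur in $\mathfrak{G}(f,g)$ amounts to a computable assignment of a strategy $h(n)$ to each public input $n$, while Nimue may choose her strategy after seeing $(n\mid c)$.
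Therefore
\begin{equation}\tag{$*$}
f\leq_{LT}g\iff J_g\text{ solves }f.
\end{equation}

\begin{lemma}\label{lem:universal}
A topology $j$ solves $g$ if and only if $J_g\leq j$.
\end{lemma}

\begin{proof}
Since $g\leq_{LT}g$, the topology $J_g$ solves $g$, and hence so does every $j\geq J_g$.

Conversely, let $j$ solve $g$ via $h$.
For a code $e$ of a strategy, let $e_x$ be a code, computed from $e$ and $x$, of the strategy which remains after Merlin's first reply $x$.
Using $\unit$ and $\bind$ of $j$, the recursion theorem gives a computable $R$ with
\[
R(e)=
\begin{cases}
\unit(y)&\text{if $e$ begins by stopping with $y$},\\
\bind(h(u),\lambda x.R(e_x))&\text{if $e$ begins with the query $u$},
\end{cases}
\]
where $\lambda x.R(e_x)$ stands for a code of that function.

Let $e\in J_g(p)$, and fix a matching strategy of Nimue.
The sequences of legal replies by Merlin form a well-founded tree, since an infinite legal play is a loss for Arthur and Nimue.
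We show by induction on this tree that the strategy $e'$ remaining at any node satisfies $R(e')\in j(p)$.
If $e'$ stops with $y$, then $y\in p$, so $\unit(y)\in j(p)$.
If $e'$ asks $u$ and Nimue chooses $z$, then $h(u)\in j(g(u\mid z))$.
By the induction hypothesis, $x\mapsto R(e'_x)$ maps $g(u\mid z)$ into $j(p)$, so $\bind$ returns an element of $j(p)$.
At the root we obtain $R(e)\in j(p)$.
Thus $R$ witnesses $J_g\leq j$.
\end{proof}

\begin{theorem}[{Kihara \cite[Theorem 3.4 and Corollary 3.5]{Kih}}]
The map $g\mapsto J_g$ induces an isomorphism between the $\leq_{LT}$-degrees of bilayer functions and the topologies up to equivalence.
For every $b\colon\Omega\to\Omega$, the least topology above $b$ is $L(b):=J_{b^\leftarrow}$.
\end{theorem}

\begin{proof}
By $(*)$ and Lemma \ref{lem:universal}, $f\leq_{LT}g$ if and only if $J_f\leq J_g$.
By definition, a topology $j$ solves $b^\leftarrow$ if and only if $b\leq j$.
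So Lemma \ref{lem:universal} gives $L(b)\leq j\iff b\leq j$, which is the second assertion.
In particular, every topology $j$ is equivalent to $J_{j^\leftarrow}$.
\end{proof}

The remaining preorder in \cite[Corollary 3.5]{Kih} is the relation $a\leq L(b)$ on functions satisfying axiom (2).
This relation is equivalent to $L(a)\leq L(b)$, so it yields the same partial order.

\section{Future work}

The search in Lemma \ref{lem:cone} runs many computations in parallel, and some of them may misbehave.
This is not allowed relative to a partial oracle, where one illegal query loses the game.
So our proof does not directly extend from $\Id$ to an arbitrary base topology.
In view of the density theorem of \cite{KN}, it is natural to ask the following, which we do not settle here.

\begin{question}
Are the topologies between $\Id$ and the double negation topology densely ordered?
\end{question}

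\end{document}
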